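\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{The leading constant for search on indistinguishable items}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multiset $S$ of $k$ integers from $\{1,\ldots,n\}$ is hidden, and a query $y$ reveals whether a fresh random element of $S$ is at most $y$. Braverman and Oshri determined the number of queries needed to find $S$ up to a constant factor, for error probability $\de\ge n^{-O(1)}$. We determine it up to a factor $1+o(1)$. As $\min(n,k)\to\infty$, for every $\de\le 1/2$, the optimal worst-case number of queries is asymptotic to
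\[
\frac23k^3\ln\frac{n^2}{k\de}\quad\text{if } n\ge 2k,
\qquad
\Big(\frac{k^2n}{2}-\frac{n^3}{24}\Big)\ln\frac n\de\quad\text{if } n\le 2k .
\]
For the expected number of queries we give one formula that is sharp whenever $n/\de\to\infty$, including for bounded $k$ or bounded $n$. For $k\ge3$ we also determine exactly when this formula gives the worst-case number. The lower bound is a change-of-measure argument. The algorithm combines a tempered Bayesian search with likelihood ratio tests.
\end{abstract}

\section{Introduction}

We study how many queries it takes to identify $k$ hidden integers when each query is compared with one of them, chosen at random and never disclosed. Braverman and Oshri \cite{BO} introduced this problem as a model for measurements on a mixture of indistinguishable items. For error probability $n^{-O(1)}<\de<1/4$ they proved that the answer is $\Theta(k^3\log n)$ when $k\le n$ and $\Theta(k^2n\log n)$ when $k\ge n$. Their algorithm adapts the noisy binary search of Feige, Raghavan, Peleg and Upfal \cite{FRPU}. In this paper we find the leading constant, describe the transition between the two regimes, and remove the restriction that $\de$ be at least inverse polynomial.

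Sharp constants are known for a single hidden integer. When each comparison is flipped with a fixed probability, Burnashev and Zigangirov \cite{BZ} showed that a Bayesian search attains the capacity of the channel. Gu and Xu \cite{GX} found the optimal expected cost for all $\de$. It is the sum of a term for locating the target and a term for confirming it. They proved a result of the same form for noisy sorting. Our formula also has this form, and we borrow their idea of counting queries near a target separately from queries far from it.

A closer model is that of Karp and Kleinberg \cite{KK}, in which one searches a monotone sequence of coins for the place where the bias crosses a given value. Gretta and Price \cite{GP} obtained the sharp constant there for $\de=n^{-o(1)}$, in terms of the capacity of a binary asymmetric channel. The same capacities appear below. A separate search for each of our $k$ integers, however, needs error about $\de/k$, and their bound has an unspecified constant in front of the resulting term $\log(k/\de)$. That term is of leading order as soon as $k$ or $1/\de$ is a power of $n$.

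Several other lines of work are related. For a fixed finite set of hypotheses and $\de\to0$, the cost of confirmation goes back to Chernoff \cite{Ch}, and guessing followed by confirmation is the feedback scheme of Yamamoto and Itoh \cite{YI}. Gu, Li and Xu \cite{GLX} show, up to constant factors, that having many neighboring inputs forces an extra logarithm in the noisy query complexity of a Boolean function. We need this effect with its exact constant. Graf and Thuot \cite{GT} give upper and lower bounds for locating several change points of a step function from noisy evaluations. We know of no earlier determination of the leading constant for the problem of \cite{BO}.

Section~\ref{sec:def} defines the problem and states the results. Section~\ref{sec:lower} proves the lower bounds. It shows that each element costs $\ln(n/k)$ units of information to locate when $n>k$, and that the points next to it must in addition be tested to confidence about $\de/\min(n,k)$. Section~\ref{sec:upper} gives matching algorithms. The proofs use only standard probabilistic inequalities.

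\section{Problem definition}\label{sec:def}

Let $n,k\ge2$ and $0<\de\le1/2$. (The case $k=1$ is ordinary binary search.) The hidden multiset $S$ has elements $X_1\le\dots\le X_k$ in $\{1,\ldots,n\}$. Let $K(y)=K_S(y)$ be the number of elements that are at most $y$, called the $k$-position of $y$ in \cite{BO}. A query $y$ is answered `$\le$' with probability $K(y)/k$ and `$>$' otherwise, independently of the past. Only the points $1,\ldots,n-1$ are informative.

Consider randomized algorithms that, for every $S$, output $S$ with probability at least $1-\de$. Let $Q=Q(n,k,\de)$ be the optimal worst-case number of queries of such an algorithm. Let $\bar Q$ be the optimal value of the maximum over $S$ of the expected number of queries.

Write $B_p$ for the distribution of an answer that is `$\le$' with probability $p$. We call $p$ its bias. Let
\[
D(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.
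\]

\begin{mydef}\label{def:const}
For $1\le i\le k$, let $r_i\in(\frac{i-1}k,\frac ik)$ be the point at which $D(\frac{i-1}k\|r_i)=D(\frac ik\|r_i)$. Call this common value $C_i$, and put $A=\sum_{i=1}^k1/C_i$.

For $a,b\in\{0,\ldots,k\}$ with $|a-b|=1$, let $d(a,b)=D(\frac ak\|\frac bk)$. The \emph{weight} of the pair $(a,b)$ is $1/d(a,b)$, which is $0$ if $b\in\{0,k\}$. Let $V$ be the sum of the $\nu=\min(n-1,2k)$ largest among these $2k$ weights. Finally, with $m=\min(n,k)$, put
\[
T=A\ln\frac nm+V\ln\frac m\de .
\]
\end{mydef}

The number $C_i$ is the capacity of the channel with output distributions $B_{(i-1)/k}$ and $B_{i/k}$. We will see that $T=\Theta(k^2m\ln(n/\de))$.

\begin{theorem}\label{thm:main}
As $n/\de\to\infty$, uniformly in $n$, $k$ and $\de$, the following hold.
\begin{enumerate}
\item[(a)] $\bar Q=(1-\de+o(1))\,T$.
\item[(b)] $(1-o(1))T\le Q=O(T)$. Moreover, $Q=(1+o(1))\,T$ provided that
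\begin{equation}\label{eq:cond}
\ln(1/\de)=o\big(m\ln(n/\de)\big).
\end{equation}
In particular, this holds if $m\to\infty$, and also if $\de=n^{-o(1)}$.
\item[(c)] For $k\ge3$, condition \eqref{eq:cond} is necessary for $Q=(1+o(1))T$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:closed}
As $\min(n,k)\to\infty$, uniformly in $0<\de\le1/2$,
\[
Q=(1+o(1))\cdot
\begin{cases}
\frac23k^3\ln\frac{n^2}{k\de}& \text{if } n\ge2k,\\[3pt]
\big(\frac{k^2n}2-\frac{n^3}{24}\big)\ln\frac n\de&\text{if } n\le 2k.
\end{cases}
\]
\end{corollary}

When $n\to\infty$, condition \eqref{eq:cond} can fail only if $k$ is bounded and $\de\le n^{-\Omega(1)}$ along a subsequence. In that case we find the order of the correction.

\begin{theorem}\label{thm:fixed}
Fix $k\ge3$ and $0<\beta\le1$. If $n\to\infty$ and $\de\le n^{-\beta}$, then
\[
1+\Omega(\beta^2/k)-o(1)\ \le\ Q/T\ \le\ 1+O(1/k)+o(1),
\]
where the implied constants are absolute.
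\end{theorem}

\begin{remark}
We do not determine the exact leading constant of $Q$ when \eqref{eq:cond} fails. Part (a) has no such exception.
\end{remark}

\paragraph{Conventions.} We write
\[
H=\ln(n/m),\qquad L=\ln(m/\de),\qquad \La=H+L=\ln(n/\de),\qquad u=k^2\La ,
\]
so that $T=AH+VL$. In the proofs $\ve>0$ is a small constant, $\La\to\infty$, and at the end we let $\ve\to0$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute. The rate of an $o(1)$ term may depend on $\ve$, but is uniform in $n,k,\de$.

\section{The lower bounds}\label{sec:lower}

We first collect the estimates on divergences that are used throughout the paper. We then construct the hard instances and bound two disjoint sets of queries.

\subsection{Divergence estimates}

\begin{lemma}\label{lem:size}
The following hold.
\begin{enumerate}
\item[(i)] $b(k-b)\le 1/d(a,b)\le\min\{k^2/2,\ 2k(\min(a,k-a)+1)\}$, and $i(k-i)\le1/C_i\le2k^2$.
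\item[(ii)] $1/d(a,b)=2a(k-a)+O(k)$ and $1/C_i=8i(k-i)+O(k)$.
\item[(iii)] $A=\Theta(k^3)$, $\ \nu(k^2-1)/6\le V\le k^2m$, and $\Omega(mu)\le T\le 2mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For some $\xi$ between $p$ and $q$,
\begin{equation}\label{eq:int}
D(p\|q)=\int_p^q\frac{x-p}{x(1-x)}\,dx=\frac{(p-q)^2}{2\xi(1-\xi)} .
\end{equation}
So $1/d(a,b)=2k^2\xi(1-\xi)$ for some $\xi$ between $a/k$ and $b/k$. Next, apply \eqref{eq:int} to the two expressions for $C_i$ and add the distances from $r_i$ to $(i-1)/k$ and $i/k$. This gives
\[
1/k=\sqrt{2C_i}\,\big(\sqrt{\xi'(1-\xi')}+\sqrt{\xi''(1-\xi'')}\big)
\]
with $\xi',\xi''\in[\frac{i-1}k,\frac ik]$. Hence $1/C_i=8k^2\xi(1-\xi)$ for some $\xi$ in that interval. This proves (ii) and the upper bounds in (i). The lower bounds follow from $D(p\|q)\le(p-q)^2/(q(1-q))$ and $C_i\le d(i-1,i)$.

By (i), the average of the $2k$ weights is at least $\frac1k\sum_b b(k-b)=(k^2-1)/6$. Part (iii) follows, since $m/2\le\nu\le2m$ and $H=0$ unless $m=k$.
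\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed} from Theorem~\ref{thm:main}]
By Lemma~\ref{lem:size}(ii), $A\sim\frac43k^3$. With $t=\min(1,n/(2k))$, the same lemma gives
\[
V\sim4k^3\int_{|x-1/2|\le t/2}x(1-x)\,dx=k^3(t-t^3/3).
\]
Substitute these in $T$, noting that $H\le\ln2$ when $n\le2k$.
\end{proof}

Call a bias \emph{admissible} if it lies in $[\frac1{4k},1-\frac1{4k}]$. Every $r_i$ is admissible. By symmetry it is enough to check $r_1$. Its defining equation gives
\[
\ln\frac{1-r_1}{r_1}=\ln k+(k-1)\ln\frac k{k-1}\le\ln(ek),
\]
so $r_1\ge1/(4k)$.

\begin{lemma}\label{lem:mgf}
Let $q$ be admissible, let $p$ be admissible or in $\{0,1\}$, and suppose $|p-q|\le1/k$. Let $Z=\ln(B_p(o)/B_q(o))$, where the answer $o$ has distribution $B_p$. Then, with $c=25$,
\[
\E e^{sZ}\le1+(s+cs^2)D(p\|q)\qquad\text{for all }|s|\le1 .
\]
\end{lemma}

\begin{proof}
The hypotheses give $|Z|\le\ln5$. In this range
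\[
e^{sZ}-1-sZ\le\tfrac52s^2Z^2\le25s^2(Z+e^{-Z}-1).
\]
Take expectations, and use $\E Z=D(p\|q)$ and $\E e^{-Z}\le1$.
\end{proof}

\subsection{The hard instances}

A \emph{plateau} of $S$ is a nonempty level set of $K_S$ in $\{1,\ldots,n-1\}$. A \emph{neighbor of $S$ at $y$} is a multiset $S'$ such that $K_{S'}$ differs from $K_S$ only at $y$, and there by one. Its weight is the weight of the pair $(K_S(y),K_{S'}(y))$. The pair $(a,a-1)$ can occur only at the first point of the plateau of level $a$, and $(a,a+1)$ only at its last point. In particular, $S$ has neighbors at no more than $\nu$ points.

Let $v(S)$ be the sum over $y$ of the largest weight of a neighbor at $y$. Then $v(S)\le V$. Equality holds for some $S^*$: choose the $\nu$ heaviest pairs, give the plateau of level $a$ one point for each chosen pair $(a,b)$, and place any remaining points arbitrarily.

We draw $S$ from a distribution $\mu$ defined in two cases.

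\medskip\noindent\emph{Case 1: $H>\ve\La$.} Here $m=k$ and $h=\lfloor n/k\rfloor\to\infty$. As in \cite{BO}, the $X_i$ are independent and $X_i$ is uniform in the cluster $\{(i-1)h+1,\ldots,ih\}$. Let $I_i$ be this cluster without its last point.

\medskip\noindent\emph{Case 2: $H\le\ve\La$.} Take $\mu(S)$ proportional to $e^{-\ve\La\Delta(S)}$, where
\[
\Delta(S)=\sum_y|K_S(y)-K_{S^*}(y)|=\sum_i|X_i-X_i^*| .
\]

\begin{mydef}
A point $y$ is \emph{critical} for $S$ if $S$ has a neighbor $S'$ at $y$ of positive weight with $\mu(S')\ge e^{-\ve\La}\mu(S)$. Let $S^y$ be a heaviest such neighbor, and let $1/d_y$ be its weight. A critical point is \emph{central} if $k/100\le K_S(y)\le99k/100$.
\end{mydef}

\begin{lemma}\label{lem:prior}
With probability $1-o(1)$ over $S\sim\mu$, the critical points have total weight at least $(1-\ve)V$.
\end{lemma}

\begin{proof}
The total weight never exceeds $V$, so it is enough to show that its expectation is $(1-o(1))V$.

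In Case 1, the neighbors in the support of $\mu$ are obtained by moving some $X_i$ one step inside its cluster. They occur at the points of $I_i\cap\{X_i-1,X_i\}$. Each of the $2k$ pairs occurs with probability $1-1/h$, and different pairs occur at different points. The expectation is therefore $(1-1/h)V$.

In Case 2, every neighbor satisfies the condition on $\mu$, so the total weight is $v(S)$. The contribution of $y$ to $v(S)$ is at most $k^2/2$ and depends only on $K(y-1),K(y),K(y+1)$. Hence $v(S)\ge V-\frac32k^2\Delta(S)$. The normalizing sum of $\mu$ is at least $1$. Using whichever expression for $\Delta$ has fewer terms,
\[
\E e^{(\ve\La-1)\Delta(S)}\le\sum_Se^{-\Delta(S)}\le\Big(\sum_{j\in\mathbb Z}e^{-|j|}\Big)^m\le e^m .
\]
Jensen's inequality gives $\E\Delta(S)\le m/(\ve\La-1)=o(m)$.
\end{proof}

\begin{claim}\label{cl:central}
There is an absolute constant $c_1\in(0,1/2]$ such that, for $k\ge3$, the critical points that are not central have total weight at most $(1-c_1)V$.
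\end{claim}

\begin{proof}
If $k>100$, each such point has weight at most $k^2/25$ by Lemma~\ref{lem:size}(i). Their total is at most $\nu k^2/25\le V/2$.

If $3\le k\le100$, such points have level $0$ or $k$, so their total is at most $\min(2,n-1)/d(0,1)$. The pairs $(1,2)$ and $(k-1,k-2)$ show that $V\ge\min(2,n-1)/d(1,2)$. There are finitely many such $k$, so it suffices to check $d(1,2)<d(0,1)$. For $k\ge4$ we have $d(1,2)\le\frac1{2(k-2)}\le\frac1k<d(0,1)$. For $k=3$ the two values are $\frac13\ln2$ and $\ln\frac32$.
\end{proof}

To prove Theorem~\ref{thm:main}(c) we also run algorithms against a less informative oracle. Let $0\le\gamma\le1/2$. Under $\PP_\gamma$ we draw $S\sim\mu$, and answer a query at a central critical point $y$ according to
\[
(1-\gamma)B_{K_S(y)/k}+\gamma B_{K_{S^y}(y)/k}.
\]
This bias is admissible. All other queries are answered as usual. Thus $\PP_0$ is the true model, and only $\gamma=0$ is needed for parts (a) and (b).

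For the rest of this section, fix an algorithm with error at most $\de$ that halts almost surely under $\PP_\gamma$. Its internal randomness is regarded as part of the transcript.

\subsection{The cost of locating the elements}

\begin{lemma}\label{lem:locate}
Outside an event of $\PP_\gamma$-probability $o(1)$, if the output is correct then the algorithm makes at least $AH-O(\ve mu)$ queries at points that are not critical.
\end{lemma}

\begin{proof}
In Case 2 we have $AH=O(\ve mu)$, so consider Case 1. The bias at a point of $I_i$ lies in $[\frac{i-1}k,\frac ik]$ and depends only on $X_i$. The bias at a point outside all the $I_i$ does not depend on $S$.

Fix $i$ and put
\[
t=\Big\lfloor\frac{H-\ve\La}{(1+c\ve)C_i}\Big\rfloor=\frac H{C_i}-O(\ve u).
\]
Stop the algorithm when it halts or is about to make its $(t+1)$st query in $I_i$. Form a list $\mathcal L_i$ of all $x$ such that more than $\ve u$ of its queries in $I_i$ went to $\{x-1,x\}$. If the algorithm has halted, add the $i$th smallest element of its output. Since $t\le2u$, the list has size $O(1/\ve)$.

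Let $\PP'$ be the same as $\PP_\gamma$, except that all queries in $I_i$ are answered with bias $r_i$. Under $\PP'$ the transcript is independent of $X_i$, so $\PP'(X_i\in\mathcal L_i)=O(e^{-H}/\ve)$. Let $Z$ be the log-likelihood ratio of $\PP_\gamma$ to $\PP'$ for $S$ and the stopped transcript. It is a sum of at most $t$ terms. By convexity, $D(p\|r_i)\le C_i$ for all $p\in[\frac{i-1}k,\frac ik]$. Lemma~\ref{lem:mgf} therefore gives
\[
\E_\gamma e^{\ve Z}\le e^{\ve(1+c\ve)C_it}\le e^{\ve(H-\ve\La)} .
\]
Splitting according to whether $Z>H-\ve\La/2$,
\[
\PP_\gamma(X_i\in\mathcal L_i)\le e^{-\ve^2\La/2}+e^{H-\ve\La/2}\,\PP'(X_i\in\mathcal L_i)=o(1).
\]

By Markov's inequality, with probability $1-o(1)$ at most $\ve k$ indices have $X_i\in\mathcal L_i$. Suppose the output is correct and $X_i\notin\mathcal L_i$. Then the algorithm was stopped before it halted. So it made $t$ queries in $I_i$, of which at most $\ve u$ went to critical points. Summing over these $i$ proves the lemma.
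\end{proof}

\subsection{The cost of confirming them}

For a critical point $y$, let $N_y$ be the number of queries made at $y$. Let $Z_y$ be the log-likelihood ratio of the transcript under $S$ against $S^y$, both computed for the true oracle. It depends only on the answers at $y$. Put
\[
W=\sum_{y\text{ critical}}e^{-Z_y}.
\]

\begin{claim}\label{cl:odds}
For every $J\ge0$, $\ \PP_0(\text{the output is correct and }W>\de e^{J+2\ve\La})\le e^{-J-\ve\La}$.
\end{claim}

\begin{proof}
Fix the internal randomness, and consider a complete transcript $\tau$ with output $S$. Its contribution to $\E_0[W;\text{ correct}]$ is at most
\[
\mu(S)\sum_y\PP_0(\tau\mid S^y)\le e^{\ve\La}\sum_y\mu(S^y)\PP_0(\tau\mid S^y).
\]
The multisets $S^y$ are distinct and differ from the output. So the last sum is at most the probability that $\tau$ occurs and the output is wrong. Summing over $\tau$ and averaging over the randomness gives $\E_0[W;\text{ correct}]\le e^{\ve\La}\de$. Now apply Markov's inequality.
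\end{proof}

\begin{lemma}\label{lem:confirm}
Let $0\le J\le L$, and assume $k\ge3$ or $\gamma=0$. Outside an event of $\PP_\gamma$-probability $o(1)$, if $W\le\de e^{J+2\ve\La}$ then
\[
\sum_{y\text{ critical}}N_y\ge(1+c_1\gamma)(L-J)V-O(\ve mu).
\]
\end{lemma}

\begin{proof}
Condition on $S$. Let $\tilde d_y=(1-\gamma)d_y$ if $y$ is central, and $\tilde d_y=d_y$ otherwise. Let $Z$ be the contribution of one answer to $Z_y$. If the answer is drawn according to $S$, then $\E e^{\ve Z}\le1+\ve(1+c\ve)d_y$ by Lemma~\ref{lem:mgf}. If it is drawn according to $S^y$, then $\E e^{\ve Z}\le1$ by Jensen's inequality.

Hence $\exp(\ve Z_y-\ve(1+c\ve)\tilde d_yN_y)$ is a supermartingale under $\PP_\gamma$ as the algorithm runs. Except with probability $e^{-\ve^2\La}$, its final value is at most $e^{\ve^2\La}$, that is,
\begin{equation}\label{eq:Ny}
(1+c\ve)\tilde d_yN_y\ge Z_y-\ve\La .
\end{equation}
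There are at most $2m$ critical points. So with probability $1-o(1)$, at most $\ve m$ of them violate \eqref{eq:Ny}.

If $W\le\de e^{J+2\ve\La}$, then all but $\ve m$ critical points have $e^{-Z_y}\le\de e^{J+2\ve\La}/(\ve m)$, and hence $Z_y\ge L-J-3\ve\La$. Since $1/\tilde d_y\le k^2$, we obtain
\[
\sum_yN_y\ge(L-J)\sum_y1/\tilde d_y-O(\ve mu).
\]
Finally, $1/\tilde d_y\ge(1+\gamma)/d_y$ at central points. By Lemma~\ref{lem:prior} and Claim~\ref{cl:central}, with probability $1-o(1)$ we have $\sum_y1/\tilde d_y\ge(1+c_1\gamma-2\ve)V$.
\end{proof}

\subsection{Combining the two costs}

Lemmas~\ref{lem:locate} and \ref{lem:confirm} count disjoint sets of queries. Take $\gamma=J=0$ and use Claim~\ref{cl:odds}. With probability at least $1-\de-o(1)$, the algorithm makes at least $T-O(\ve mu)=(1-O(\ve))T$ queries. This proves the lower bounds in Theorem~\ref{thm:main}(a) and (b). A positive $\gamma$ gives more for a fixed budget.

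\begin{lemma}\label{lem:gap}
Fix $0<\beta\le1$. If $k\ge3$ and $\ln(1/\de)\ge\beta\La$, then $Q\ge(1+\Omega(\beta^2/m)-o(1))T$.
\end{lemma}

\begin{proof}
We may assume that the algorithm never makes more than $2T\le4mu$ queries. Put
\[
\gamma=\frac{c_1\beta}{2000m},\qquad J=500\gamma^2m\La\le\frac{c_1\gamma}4\ln\frac1\de .
\]
At a central point of true bias $p$, the $\chi^2$-divergence of the modified answer from the true one is $(\gamma/k)^2/(p(1-p))\le102\gamma^2/k^2$. Therefore
\[
\E_0\big[(d\PP_\gamma/d\PP_0)^2\big]\le(1+102\gamma^2/k^2)^{4mu}\le e^J .
\]
By Cauchy--Schwarz, $\PP_\gamma(\mathcal E)^2\le e^J\,\PP_0(\mathcal E)$ for every event $\mathcal E$.

Now $e^J\de\le\sqrt\de\to0$, so the output is correct with $\PP_\gamma$-probability $1-o(1)$. By Claim~\ref{cl:odds}, also $W\le\de e^{J+2\ve\La}$ with $\PP_\gamma$-probability $1-o(1)$. Lemmas~\ref{lem:locate} and \ref{lem:confirm} show that on some run the number of queries is at least
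\[
AH+(1+c_1\gamma)(1-c_1\gamma/4)LV-O(\ve mu)\ \ge\ T+\tfrac12c_1\gamma LV-O(\ve T).
\]
Since $LV=\Omega(\beta T)$, the lemma follows.
\end{proof}

If \eqref{eq:cond} fails, then along a subsequence $\ln(1/\de)\ge\beta m\La$ for some fixed $\beta>0$. This forces $m\le1/\beta$, so Lemma~\ref{lem:gap} proves Theorem~\ref{thm:main}(c). If $\de\le n^{-\beta}$ with $\beta\le1$, then $\ln(1/\de)\ge\beta\La/2$. So the lemma also proves the lower bound in Theorem~\ref{thm:fixed}.

\section{Optimal upper bounds}\label{sec:upper}

We first describe one step of a search for a single element. Its random choice between two adjacent queries is due to Burnashev and Zigangirov \cite{BZ}. The tempered weights and the potential come from feedback coding, in the work of Zigangirov \cite{Z}, D'yachkov \cite{Dy}, and Nakibo\u{g}lu and Zheng \cite{NZ}. The exponent $E$ below is Gallager's \cite{Ga}. We give a full proof, because our queries are restricted to comparisons and their biases are known only through inequalities.

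Let $p<r<q$, where $(p,r)$ and $(q,r)$ satisfy the hypotheses of Lemma~\ref{lem:mgf}, and put $C=\min\{D(p\|r),D(q\|r)\}$. Suppose a target $X$ lies in $\{x+1,\ldots,x'\}$, and a query $y\in\{x,\ldots,x'\}$ has bias at most $p$ if $y<X$ and at least $q$ if $y\ge X$.

Let $0<\rho<1/c$, $\alpha=1/(1+\rho)$, $P_0=B_p$ and $P_1=B_q$. For an answer $o$ and $\lambda\in[0,1]$, define
\[
M_\lambda(o)=\lambda P_1(o)^\alpha+(1-\lambda)P_0(o)^\alpha .
\]
The function $\sum_oM_\lambda(o)^{1+\rho}$ is strictly convex in $\lambda$ and equals $1$ at both endpoints. Let $\lambda_*\in(0,1)$ be its minimizer and $e^{-E}$ its minimum.

The search keeps a nonnegative mass $w(z)$ on each position $z\in\{x+1,\ldots,x'\}$. Let $F(y)$ be the fraction of the mass on positions at most $y$. In one \emph{search step} we find $z_0$ with $F(z_0-1)<\lambda_*\le F(z_0)$, and choose $Y\in\{z_0-1,z_0\}$ at random so that $\E F(Y)=\lambda_*$. We query $Y$. On receiving the answer $o$, we multiply $w(z)$ by $P_1(o)^\alpha$ for $z\le Y$, and by $P_0(o)^\alpha$ for $z>Y$.

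\begin{lemma}\label{lem:step}
Suppose $w(X)>0$. Let $R=\sum_{z\ne X}w(z)/w(X)$, and let $R'$ be its value after one search step. Then $\E (R')^\rho\le e^{-\rho(1-c\rho)C}R^\rho$.
\end{lemma}

\begin{proof}
For $j\in\{0,1\}$ let $f_j(\lambda)=\sum_oP_j(o)^\alpha M_\lambda(o)^\rho$, a concave function of $\lambda$. Write $M=M_{\lambda_*}$ and $G=P_1^\alpha-P_0^\alpha$, so that $P_j^\alpha=M+(j-\lambda_*)G$. Stationarity at $\lambda_*$ says that $\sum_oM^\rho G=0$. It follows that $f_j(\lambda_*)=e^{-E}$ and $f_j'(\lambda_*)=(j-\lambda_*)g$, where $g=\rho\sum_oM^{\rho-1}G^2\ge0$. By concavity,
\begin{equation}\label{eq:tangent}
f_j(\lambda)\le e^{-E}+g\,(j-\lambda_*)(\lambda-\lambda_*).
\end{equation}

We may assume $R>0$. Given $Y$, let $j=1$ if $X\le Y$ and $j=0$ otherwise. Among the mass not on $X$, let $\lambda$ be the fraction on positions at most $Y$. Then $R'/R=M_\lambda(o)/P_j(o)^\alpha$. If $o$ had distribution $P_j$, the expectation of $(R'/R)^\rho$ would be at most $f_j(\lambda)$, because $1-\alpha\rho=\alpha$. The actual distribution only moves probability to the answer with the smaller ratio, so the same bound holds.

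If $X\ne z_0$, then $j$ does not depend on the choice of $Y$. If $X=z_0$, then $\lambda$ does not. In both cases
\[
\E[(j-\lambda_*)(\lambda-\lambda_*)]=(\E j-\lambda_*)(\E\lambda-\lambda_*).
\]
This product is at most $0$, since $\lambda_*=\E F(Y)$ is a convex combination of $\E j$ and $\E\lambda$. So \eqref{eq:tangent} gives $\E(R'/R)^\rho\le e^{-E}$.

It remains to bound $E$. The function $e^EM^{1+\rho}$ is a probability distribution $B_t$. The identity $f_j(\lambda_*)=e^{-E}$ becomes
\[
e^{-\alpha E}=\sum_oP_j(o)^\alpha B_t(o)^{1-\alpha}\qquad(j=0,1).
\]
As a function of $t$, the right side is concave, with its maximum at $p$ if $j=0$ and at $q$ if $j=1$. Choose $j=1$ if $t\le r$, and $j=0$ otherwise. Then replacing $t$ by $r$ does not decrease it. Lemma~\ref{lem:mgf} with $s=-(1-\alpha)$ now gives $\alpha E\ge(1-\alpha)(1-c\rho)C$. Since $(1-\alpha)/\alpha=\rho$, we are done.
\end{proof}

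\subsection{Algorithm}

The algorithm determines $K$ from left to right, usually one plateau per round. Put $h=\lceil n/(\ve m)\rceil$ and start with $x=1$. While $x<n$, set $x'=\min(x+h,n)$ and perform the following round with fresh queries.

\begin{enumerate}
\item \emph{Estimate.} Query $x$ a total of $\lceil\ve u\rceil$ times. Let $a$ be the integer nearest to $k$ times the frequency of `$\le$'.

\item \emph{Search.} If $a=k$, set $z=x'$. Otherwise start from equal masses on $\{x+1,\ldots,x'\}$ and make
\[
\Big\lceil\frac{\ln h+\ve\La}{(1-c\ve)C_{a+1}}\Big\rceil=\frac H{C_{a+1}}+O(\ve u)
\]
search steps with $(p,r,q)=(\frac ak,r_{a+1},\frac{a+1}k)$ and $\rho=\ve$. A query at $x'$ is always treated as answered `$\le$'. Let $z$ be a position of largest mass. If all masses vanish, which can happen only when $a\ne K(x)$, set $z=x'$.

\item \emph{Confirm.} Test the claim $K(x)\ge a$ against $b=a-1$, and the claim $K(z-1)\le a$ against $b=a+1$. Each test queries the point named in its claim.
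\begin{itemize}
\item If $b\notin\{0,\ldots,k\}$, the claim is trivial and is accepted.
\item If $b\in\{0,k\}$, make $\lceil\ve u\rceil$ queries. Accept if some answer is impossible under $B_{b/k}$.
\item Otherwise make $\lceil(L+2\ve\La)/((1-c\ve)d(a,b))\rceil$ queries. Accept if the log-likelihood ratio of $B_{a/k}$ to $B_{b/k}$ is at least $L+\ve\La$.
\end{itemize}
If $x=z-1$, the shorter test reuses answers from the longer one.

\item If both claims are accepted, record that $K=a$ on $\{x,\ldots,z-1\}$ and set $x=z$. Otherwise leave $x$ unchanged.
\end{enumerate}

When $x=n$, output the multiset described by the records, or anything if they describe none. Every round makes $O(u)$ queries. A test of $a$ against $b$ makes $L/d(a,b)+O(\ve u)$ of them.

Call a round \emph{good} if $a=K(x)$, $z=\min(X_{a+1},x')$ with the convention $X_{k+1}=n$, and both claims are accepted. Call it \emph{bad} otherwise.

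\begin{lemma}\label{lem:round}
Conditioned on any history, a round is bad with probability at most $\eta=4e^{-\ve^2\La}$, and it makes a false record with probability at most $e^{-L-\ve\La}$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $a\ne K(x)$ with probability at most $2e^{-\ve\La/2}\le e^{-\ve^2\La}$. Suppose $a=K(x)<k$. Then Lemma~\ref{lem:step} applies to the target $X=\min(X_{a+1},x')$. Initially $R\le h$, so at the end $\E R^\ve\le e^{-\ve^2\La}$. If $z\ne X$ then $R\ge1$, so this has probability at most $e^{-\ve^2\La}$.

If $a$ and $z$ are right, then $K(x)=K(z-1)=a$. A test with $b\in\{0,k\}$ fails with probability at most $(1-1/k)^{\ve u}\le e^{-\ve^2\La}$. By Lemma~\ref{lem:mgf} with $s=-\ve$, any other test fails with probability at most $e^{\ve(L+\ve\La)-\ve(L+2\ve\La)}=e^{-\ve^2\La}$. This proves the first statement.

Since $K$ is monotone, a false record requires a false claim. If $b\in\{0,k\}$, a false claim is never accepted. Otherwise, the expected likelihood ratio of one answer is an affine function of the true bias. It equals $1$ at $b/k$ and decreases as the bias moves away from $a/k$. So for a false claim the total likelihood ratio has expectation at most $1$, and Markov's inequality gives the second statement.
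\end{proof}

\begin{lemma}\label{lem:good}
In every run there are at most $2m$ good rounds, and together they make at most $T+O(\ve mu)$ queries.
\end{lemma}

\begin{proof}
The value of $x$ never decreases. A good round either moves $x$ just past the end of its plateau or increases $x$ by $h$. There are at most $m+1$ rounds of the first kind. There are at most $n/h\le\ve m$ of the second kind, and these cost $O(\ve mu)$ in total.

Rounds of the first kind have distinct values of $a$, so their searches cost at most $AH+O(\ve mu)$. Up to $O(\ve u)$, the confirmation step of such a round costs $L$ times the sum of the weights of $(a,a-1)$ and $(a,a+1)$. If the round records only one point, it costs only $L$ times the larger of the two. Thus no pair is charged twice, and the number of charged pairs is at most the number of recorded points, which is $n-1$. The confirmations therefore cost at most $VL+O(\ve mu)$.
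\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
By the two lemmas, the expected number of rounds is at most $2m/(1-\eta)\le3m$. So the error probability is at most $3me^{-L-\ve\La}\le\ve\de$. The expected number of bad rounds is at most $3m\eta=o(m)$, so the expected number of queries is $(1+O(\ve))T$.

For (a), as in \cite{GX,GP}, we give up at the start with probability $(1-\ve)\de$ and otherwise run the algorithm. The error is at most $\de$, and the expected cost is at most $(1-\de+O(\ve))T$.

For (b), let $j=\lceil(4m+2\ln(2/\de))/(\ve^2\La)\rceil$. If there are at least $j$ bad rounds, then $j$ of the first $2m+j$ rounds are bad. This has probability at most
\[
2^{2m+j}\eta^j\le4^me^{-j\ve^2\La/2}\le\de/2 .
\]
Give the algorithm a budget that covers all good rounds and $j-1$ bad ones, and stop it if the budget runs out. The error is at most $\de$, and therefore
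\[
Q\le T+O(\ve mu)+O((j-1)u)\le\Big(1+O(\ve)+O\Big(\frac{\ln(1/\de)}{\ve^2m\La}\Big)\Big)T .
\]
This is always $O(T)$. Under \eqref{eq:cond}, letting $\ve\to0$ gives $Q\le(1+o(1))T$.
\end{proof}

\subsection{The case of fixed $k$}

It remains to prove the upper bound in Theorem~\ref{thm:fixed}. Since $Q=O(T)$, we may assume that $k$ exceeds a large absolute constant. We may also assume $n>2k$, so that $V=\Theta(k^3)$ is the sum of all $2k$ weights. Constants in $O_k(\cdot)$ depend only on $k$.

\paragraph{Parameters.} To keep likelihood ratios between $1/2$ and $2$, we use the biases $\pi_0=\frac1{2k}$, $\pi_k=1-\frac1{2k}$, and $\pi_a=a/k$ for $0<a<k$. A query $y$ still has bias at most $\pi_{i-1}$ if $y<X_i$, and at least $\pi_i$ if $y\ge X_i$. Put
\[
s=4k^2/V=O(1/k),\qquad\theta=(1-c_2/k)/V,
\]
where $c_2$ is an absolute constant chosen below. For large $k$ we have $\theta>0$ and $8cs\le1$.

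For each $i$ we keep a search for $X_i$ on $\{1,\ldots,n\}$, starting from equal masses, with $(p,q)=(\pi_{i-1},\pi_i)$. We take $r=r_i$ for $1<i<k$, and $r=(p+q)/2$ for $i\in\{1,k\}$. Let $C_i'$ be the resulting value of $C$. By \eqref{eq:int}, $C_i'\ge1/(8k^2)$. Search $i$ uses $\rho_i=(1+8cs)\theta/C_i'\le4s$. Then $\rho_i(1-c\rho_i)C_i'\ge\theta$, and
\begin{equation}\label{eq:rho}
\sum_i\rho_i/\theta\le(1+8cs)(A+16k^2)=(1+O(1/k))A .
\end{equation}

A candidate $z_i$ equals $X_i$ exactly when the two claims $K(z_i)\ge i$ and $K(z_i-1)\le i-1$ are true. We test the first with $(p,q)=(\pi_i,\pi_{i-1})$ and the second with $(p,q)=(\pi_{i-1},\pi_i)$. Number the $2k$ claims by $j$. Let $Z_j$ be the running log-likelihood ratio of $B_p$ to $B_q$ for claim $j$, and let $D_j=D(p\|q)$. By \eqref{eq:int}, both $D(p\|q)$ and $D(q\|p)$ are at least $1/(2k^2)$.

Put $s_j=(1+2cs)\theta/D_j\le s$ and $\sigma=\sum_js_j$. Only four of the $1/D_j$ differ from the weights in Definition~\ref{def:const}, so $\sum_j1/D_j\le V+8k^2$. We can therefore choose $c_2$ so that
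\begin{equation}\label{eq:sigma}
\sigma<1-2s .
\end{equation}
Finally, let $\ell$ be a large number depending only on $k$, and put $\kappa_i=e^{\ell/(2\rho_i)}$.

\paragraph{The procedure.} We alternate between two phases.
\begin{enumerate}
\item For each $i$, continue search $i$ until some position $z_i$ has at least $\kappa_i$ times the total mass of the other positions.
\item Set every $Z_j$ to $0$. In stage $e=1,2,\ldots$, go through the claims in order, and make fresh queries for claim $j$ until $Z_j\ge e$ or $Z_j\le-\ell$. As soon as some $Z_j\le-\ell$, claim $j$ is \emph{rejected}. If it concerns $z_i$, divide the mass of $z_i$ in search $i$ by $\kappa_i$, and return to phase 1.
\end{enumerate}
When the budget is exhausted, output the current candidates. Below we write $\exp$ for the exponential function.

\begin{claim}\label{cl:reject}
Let $\tau$ be the number of queries in one execution of phase 2. Conditioned on the past, $\E[\exp(\theta\tau);\ j\text{ is rejected}]$ is $O_k(\exp(-3\ell/4))$ if claim $j$ is true, and $O_k(\exp(\ell/4))$ if it is false. If some claim is false, the phase ends almost surely.
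\end{claim}

\begin{proof}
Let $\phi(x)=\sum_oB_p(o)^{1-x}B_q(o)^x$ for the pair $(p,q)$ of claim $j$. Lemma~\ref{lem:mgf}, applied to $(p,q)$ and to $(q,p)$, shows that $\phi(s_j)$, $\phi(s)$ and $\phi(1-s)$ are at most $\exp(-\theta)$. For $0\le x\le1$, one increment $Z$ of $Z_j$ satisfies $\E\exp(-xZ)\le\phi(x)$ if the claim is true, and $\E\exp(xZ)\le\phi(1-x)$ if it is false. With $t$ counting the queries for claim $j$, the following are therefore supermartingales:
\[
\begin{array}{lll}
\text{true claim:}&\exp(\theta t-s_jZ_j),&\exp(\theta t-(1-s)Z_j);\\[2pt]
\text{false claim:}&\exp(\theta t+(1-s)Z_j),&\exp(\theta t+sZ_j).
\end{array}
\]

Define the cost of a passage of $Z_j$ to be $\E[\exp(\theta t);\text{ the passage occurs}]$, where $t$ is its duration. Increments are less than $1$ in absolute value, so optional stopping gives the following bounds.
\begin{itemize}
\item Rising from $0$ to level $e$ costs at most $\exp(s_j(e+1))$ for a true claim, and at most $\exp(-(1-s)e)$ for a false one.
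\item After first reaching level $e-1$, falling to $-\ell$ costs at most $\exp(-(1-s)(e-1+\ell))$ for a true claim, and at most $\exp(s(e+\ell+1))$ for a false one.
\end{itemize}

Suppose $j$ is rejected in stage $e$. Then $Z_j$ has risen to $e-1$ and fallen to $-\ell$. Every other claim has been queried exactly until it reached $e$ or $e-1$, according to its place in the order. Different claims use independent answers, so the costs multiply. Their product is at most
\[
\exp\big((\sigma+s)(e+1)-(1-s)(e-1)\big)\cdot
\begin{cases}\exp(-(1-s)\ell)&\text{if $j$ is true,}\\ \exp(s\ell)&\text{if $j$ is false.}\end{cases}
\]
The sum over $e$ converges by \eqref{eq:sigma}, and $s\le1/4$. This proves the two bounds. Finally, each stage ends almost surely, and a false claim survives stage $e$ with probability at most $\exp(-(1-s)e)\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fixed}]
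Let $R_i$ be the quantity of Lemma~\ref{lem:step} for search $i$, and put $\Phi=\prod_iR_i^{\rho_i}$. Initially $\Phi\le n^{\sum_i\rho_i}$. During phase 1, $\exp(\theta t)\Phi$ is a supermartingale, where $t$ now counts all queries.

We always have $R_i\ge1/(2\kappa_i)$. Indeed, a search step is made only when $R_i>1/\kappa_i$, and it multiplies $R_i$ by at least $1/2$. Dividing the mass of a correct candidate increases $R_i$, and dividing that of a wrong candidate leaves $R_i\ge1$. So $1/\Phi=O_k(1)$, and in particular phase 1 ends almost surely.

Any rejection multiplies $\Phi$ by at most $\kappa_i^{\rho_i}=\exp(\ell/2)$. If the rejected claim is false, then $z_i\ne X_i$. In that case $R_i$ is multiplied by at most $2/\kappa_i$, and $\Phi$ by at most $2\exp(-\ell/2)$. By Claim~\ref{cl:reject}, an execution of phase 2 multiplies $\exp(\theta t)\Phi$ in expectation by at most $O_k(\exp(-\ell/4))$, where executions that never end contribute $0$. Choose $\ell$ so that this factor is at most $1/2$.

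Let $t_g$ be the time at which phase 2 begins for the $g$th time, with $t_g=\infty$ if it never does. We have shown that
\[
\E[\exp(\theta t_g);\ t_g<\infty]\le O_k(1)\,2^{-g}\,n^{\sum_i\rho_i}.
\]
By Markov's inequality and a sum over $g$, the probability that $t<t_g<\infty$ for some $g$ is at most $O_k(1)\,n^{\sum_i\rho_i}\exp(-\theta t)$. Outside this event, time $t$ almost surely falls in an execution of phase 2 that never ends. Then all claims are true, so the candidates are correct. Hence, by \eqref{eq:rho},
\[
Q\le\frac{\ln(1/\de)+\sum_i\rho_i\ln n}{\theta}+O_k(1)\le\big(1+O(1/k)+o(1)\big)\,T. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} M. Braverman and G. Oshri. Search using queries on indistinguishable items. \emph{STACS 2013}, LIPIcs 20, 610--621. arXiv:1302.0892.

\bibitem{BZ} M. V. Burnashev and K. Sh. Zigangirov. An interval estimation problem for controlled observations. \emph{Problemy Peredachi Informatsii} 10(3):51--61, 1974.

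\bibitem{Ch} H. Chernoff. Sequential design of experiments. \emph{Annals of Mathematical Statistics} 30, 1959.

\bibitem{Dy} A. G. D'yachkov. Upper bounds on the error probability for discrete memoryless channels with feedback. \emph{Problemy Peredachi Informatsii} 11, 1975.

\bibitem{FRPU} U. Feige, P. Raghavan, D. Peleg and E. Upfal. Computing with noisy information. \emph{SIAM Journal on Computing} 23, 1994.

\bibitem{Ga} R. G. Gallager. A simple derivation of the coding theorem and some applications. \emph{IEEE Transactions on Information Theory} 11:3--18, 1965.

\bibitem{GT} M. Graf and V. Thuot. The sample complexity of multiple change point identification under bandit feedback. arXiv:2605.13252, 2026.

\bibitem{GP} L. Gretta and E. Price. Sharp noisy binary search with monotonic probabilities. \emph{ICALP 2024}. arXiv:2311.00840.

\bibitem{GLX} Y. Gu, X. Li and Y. Xu. A unified lower bound on the noisy query complexity of Boolean functions. arXiv:2606.11448, 2026.

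\bibitem{GX} Y. Gu and Y. Xu. Optimal bounds for noisy sorting. \emph{STOC 2023}. arXiv:2302.12440.

\bibitem{KK} R. M. Karp and R. Kleinberg. Noisy binary search and its applications. \emph{SODA 2007}.

\bibitem{NZ} B. Nakibo\u{g}lu and L. Zheng. Upper bounds to error probability with feedback. \emph{ISIT 2009}.

\bibitem{YI} H. Yamamoto and K. Itoh. Asymptotic performance of a modified Schalkwijk--Barron scheme for channels with noiseless feedback. \emph{IEEE Transactions on Information Theory} 25(6):729--733, 1979.

\bibitem{Z} K. Sh. Zigangirov. Upper bounds for the error probability for channels with feedback. \emph{Problemy Peredachi Informatsii} 6, 1970.

\end{thebibliography}

\end{document}
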